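\documentclass{article}

\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{setup}[theorem]{Setup}

\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\ii}{^{-1}}
\DeclareMathOperator{\diam}{diam}

\title{Ascending Chains of Quasiconvex Subgroups\\ of Bounded Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
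In a hyperbolic group, possibly with torsion, an ascending chain of quasiconvex subgroups of bounded rank stabilizes if the one-ended factors of its members are locally quasiconvex or of bounded height. Without the condition on the factors this is false: we construct strictly ascending chains of quasiconvex subgroups of rank $3$ in a torsion-free hyperbolic group, and of rank $2$ in a hyperbolic group with torsion. Both ranks are the smallest possible.
\end{abstract}

\section{Introduction}\label{sec: intro}

A chain of subgroups $H_1\le H_2\le\dots$ has \emph{bounded rank} if for some $r$ every $H_i$ is generated by $r$ elements. Such chains stabilize in free groups, by a theorem of Takahasi \cite{takahasi} and Higman \cite{higman}; see Kapovich--Myasnikov \cite{KM} for a proof by foldings. They also stabilize in limit groups \cite{shusterman}, in fundamental groups of compact 3-manifolds \cite{BHKLM} and, for each fixed $r$, in generic finitely presented groups \cite{kapovich}.

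In a hyperbolic group they need not stabilize. There are hyperbolic groups which are proper ascending HNN extensions of a free group, and conjugating the base group by powers of the stable letter produces a strictly ascending chain. The members of that chain are distorted, so one is led to ask whether chains of \emph{quasiconvex} subgroups of bounded rank always stabilize. Kohav--Lazarovich \cite{KL} proved that they do when the subgroups are free. Bering--Heikamp--Kohav--Lazarovich--Munro \cite{BHKLM} proved it for locally quasiconvex subgroups of a torsion-free hyperbolic group. (They also treat toral relatively hyperbolic groups, which we do not consider.)

Our first theorem contains both of these results on hyperbolic groups. The \emph{one-ended factors} of a hyperbolic group are its maximal finitely generated one-ended subgroups. A subgroup of $G$ is \emph{locally quasiconvex} if all its finitely generated subgroups are quasiconvex in $G$. The \emph{height} of $H\le G$ is the supremum of those $n$ for which there are distinct cosets $Hg_1,\dots,Hg_n$ with $\bigcap_j g_j\ii Hg_j$ infinite. Every quasiconvex subgroup has finite height \cite{GMRS}.

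\begin{theorem}\label{thm: main}
Let $H_1\le H_2\le\dots$ be quasiconvex subgroups of bounded rank in a hyperbolic group $G$. Suppose that for some $k$, every one-ended factor of every $H_i$ is locally quasiconvex or has height at most $k$ in $G$. Then the chain stabilizes.
\end{theorem}

\begin{corollary}\label{cor: cases}
A chain $H_1\le H_2\le\dots$ of quasiconvex subgroups of bounded rank in a hyperbolic group $G$ stabilizes in each of the following cases:
\begin{enumerate}
\item the $H_i$ are locally quasiconvex, for instance virtually free;
\item the $H_i$ have bounded height, for instance they are malnormal;
\item the $H_i$ are isomorphic to one another;
\item $G$ is torsion-free and the $H_i$ have rank at most $2$.
\end{enumerate}
\end{corollary}

Our second theorem says that the general question has a negative answer.

\begin{theorem}\label{thm: example}
There is a finitely presented torsion-free $C'(1/6)$ group $G$ with an infinite strictly ascending chain of $3$-generated quasiconvex subgroups. Moreover, a semidirect product $G\rtimes\bbZ/3$ has an infinite strictly ascending chain of $2$-generated quasiconvex subgroups.
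\end{theorem}

Together with Corollary \ref{cor: cases}, this settles the question in every rank. The ascending chain condition for quasiconvex subgroups of rank at most $r$ holds in all torsion-free hyperbolic groups if and only if $r\le2$, and in all hyperbolic groups if and only if $r\le1$.

Behind Theorem \ref{thm: main} is an exact criterion for the union of a chain to be quasiconvex.

\begin{definition}\label{def: envelope}
A subgroup $H\le G$ has the \emph{envelope property} if the following holds. Whenever $K\le G$ is finitely generated and $g_1,g_2,\ldots\in G$ satisfy $g_iKg_i\ii\le H$, there is a quasiconvex subgroup $Q\ge K$ such that $g_iQg_i\ii\le H$ for infinitely many $i$.
\end{definition}

\begin{theorem}\label{thm: criterion}
Let $H$ be the union of an ascending chain of subgroups of bounded rank in a hyperbolic group. Then $H$ is quasiconvex if and only if it has the envelope property.
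\end{theorem}

Quasiconvex subgroups are finitely generated, so in this case the chain stabilizes.

The positive results are proved by foldings \cite{stallings,BF}. The use of graphs of minimal size goes back to Arzhantseva--Ol'shanskii \cite{AO}, and the strategy of absorbing short edges into quasiconvex vertex groups to Kapovich--Weidmann \cite{KW}; see also \cite{WW,KL,LM}. To allow torsion we weight an edge by the reciprocal of the order of its stabilizer, as in Linnell's accessibility theorem \cite{linnell}. The presentation in Theorem \ref{thm: example} is a variation on the Rips construction \cite{rips}, and our test for quasiconvexity in it is in the spirit of McCammond--Wise \cite{MW}.

\section{Outline}\label{sec: outline}

In \cite{KL} a free quasiconvex subgroup is represented by a graph of minimal size. The short edges of that graph span subgraphs of finitely many kinds, and minimality prevents cancellation between the long edges. Freeness guarantees that the short subgraphs represent free factors, which are quasiconvex. For a general quasiconvex subgroup they may represent distorted subgroups, and the argument breaks down.

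We work in the union $H$ of the chain, and ask only that the $i$-th graph represent some subgroup between $H_i$ and $H$. This leaves room to replace a distorted vertex group by a larger quasiconvex one, which is what the envelope property provides. In \S\ref{sec: folding} we describe three moves on graphs and a complexity which none of them increases. In \S\ref{sec: carriers} we minimize first the complexity and then the size. All edges then become long, and every element of $H$ is forced into the group of the base vertex.

In \S\ref{sec: chains} we apply this twice: first to chains of one-ended factors, and then, once these are known to stabilize, to the original chain.

Section \ref{sec: example} is independent of the others. A small cancellation relator can encode a rule of the form ``a point fixed by $x$ and $y$ is also fixed by $c$''. We write down finitely many rules under which a graph of rank $3$ grows into a cycle of length $2^{n+1}$, then into a further cycle of half that length, and so on down to length $2$. The process stops, which gives quasiconvexity. The $n$-th outcome contains the previous one, which gives the chain.

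\section{Preliminaries}\label{sec: prelims}

\begin{notation}
Until the end of \S\ref{sec: chains}, $G$ is a hyperbolic group with a word metric $d$, and $\delta\ge0$ is such that Gromov products satisfy
\begin{equation}\label{eq: hyp}
(x|z)_w\ge\min\{(x|y)_w,(y|z)_w\}-\delta .
\end{equation}
A subset is \emph{$\lambda$-quasiconvex} if every geodesic between two of its points stays within distance $\lambda$ of it. We fix a common multiple $N$ of the orders of the finite subgroups of $G$. Graphs may have loops and multiple edges, actions on graphs have no inversions, and $H_x$ denotes the stabilizer of $x$ in $H$.
\end{notation}

Taking a quasi-centre of an orbit \cite[Lemma III.$\Gamma$.3.3]{BH} gives the following.

\begin{fact}\label{fact: centre}
There is $D\in\bbN$ such that for every finite subgroup $C\le G$ and every $p\in G$ there is $q\in G$ with $\diam(Cq)\le D$ and $d(p,q)\le\diam(Cp)+D$.
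\end{fact}

\begin{fact}\label{fact: broken}
Let $x_0,\dots,x_n\in G$ with $n\ge1$. Suppose that $(x_{j-1}|x_{j+1})_{x_j}\le R$ for $0<j<n$ and $d(x_j,x_{j+1})>2(R+\delta)$ for $0<j<n-1$. Then
\[
d(x_0,x_n)\ge\sum_{j=0}^{n-1}d(x_j,x_{j+1})-2(n-1)(R+\delta).
\]
\end{fact}

Indeed, \eqref{eq: hyp} gives $(x_0|x_{j+1})_{x_j}\le R+\delta$ by induction on $j$.

A \emph{bridge} from $Z\subseteq G$ to $Z'\subseteq G$ is a geodesic from $Z$ to $Z'$ of length $d(Z,Z')$, parametrized by arc length. If $p$ is a nearest point to $x$ in a $\lambda$-quasiconvex set $Z$, then $(x|z)_p$ is bounded in terms of $\lambda$ and $\delta$ for all $z\in Z$. So the case $n=3$ of Fact \ref{fact: broken} gives:

\begin{fact}\label{fact: projections}
For every $\lambda$ there is $\mu>0$ such that the following hold for all $\lambda$-quasiconvex sets $Z,Z'$.
\begin{enumerate}
\item If a bridge from $Z$ to $Z'$ has endpoints $p,q$ and $d(p,q)\ge\mu$, then $d(z,z')\ge d(z,p)+d(p,q)+d(q,z')-\mu$ for all $z\in Z$ and $z'\in Z'$.
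\item If $p,p'$ are nearest points in $Z$ to $x,x'$ and $d(p,p')\ge\mu$, then $d(x,x')\ge d(x,p)+d(p',x')$.
\end{enumerate}
\end{fact}

\begin{lemma}\label{lem: bridges}
Let $Z,W,W'$ be $\lambda$-quasiconvex, let $R>\mu+\delta$ be an integer, and let $\gamma,\gamma'$ be bridges of length at least $R$ from $Z$ to $W,W'$ respectively. If $(y|y')_{\gamma'(0)}\ge R$ for some $y\in W$ and $y'\in W'$, then
\[
d(\gamma(R),\gamma'(R))\le\nu:=2\mu+5\delta .
\]
In particular this inequality holds whenever $W=W'$.
\end{lemma}

\begin{proof}
Put $p=\gamma(0)$, $p'=\gamma'(0)$, $x=\gamma(R)$ and $x'=\gamma'(R)$. All Gromov products are based at $p'$. Since $d(p',x)\ge R$, Fact \ref{fact: projections}(1) for $\gamma$ gives
\[
(p|y)\ge d(p,p')-\mu/2,\qquad (x|y)\ge R-\mu/2 .
\]
For $\gamma'$ it gives $(p|y')\le\mu/2$ and $(x'|y')\ge R-\mu/2$. By \eqref{eq: hyp} applied to $p,y,y'$ we have $(p|y)\le\mu/2+\delta$, so $d(p,p')\le\mu+\delta$. By \eqref{eq: hyp} applied to $x,y,y',x'$ we have $(x|x')\ge R-\mu/2-2\delta$. Therefore
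\[
d(x,x')\le(R+\mu+\delta)+R-2(x|x')\le\nu .
\]
If $W=W'$, take $y=y'$.
\end{proof}

A quasiconvex subgroup $V\le G$ is finitely presented. By Dunwoody \cite{dunwoody} it acts cocompactly on a tree $T_V$ with finite edge stabilizers and with finite or one-ended vertex stabilizers. A finitely generated one-ended subgroup of $V$ fixes a unique vertex of $T_V$. Thus the one-ended factors of $V$ are the infinite vertex stabilizers, and every finitely generated one-ended subgroup of $V$ lies in exactly one of them.

\begin{fact}\label{fact: splittings}
Let a quasiconvex subgroup $V\le G$ act cocompactly on a tree with finite edge stabilizers.
\begin{enumerate}
\item The vertex stabilizers are quasiconvex.
\item If $U\le V$ acts cocompactly on a subtree, with quasiconvex vertex stabilizers, then $U$ is quasiconvex.
\end{enumerate}
\end{fact}

Both parts are standard consequences of normal forms. As the edge groups are finite, the word length of an element is comparable to the number of edges in a reduced form plus the lengths of its syllables in their vertex groups. In (2), a reduced form for $U$ becomes one for $V$ when its syllables are multiplied by elements of a fixed finite set. So the subgroups in question are undistorted.

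\section{Folding graphs}\label{sec: folding}

In this section $H$ is an arbitrary subgroup of $G$.

\begin{definition}
An \emph{$H$-graph} is a graph $\Gamma$ with a cocompact action of $H$ and a base vertex $o$, such that edge stabilizers are finite, vertex stabilizers are finitely generated, and every component meets the orbit $Ho$. We write $\Gamma^o$ for the component of $o$ and $U(\Gamma)$ for its stabilizer.

A vertex is \emph{heavy} if it lies in $Ho$ or has infinite stabilizer, and \emph{light} otherwise. Let $b(\Gamma)$ be the number of orbits of heavy vertices, and put
\[
c(\Gamma)=\sum_{e}\frac1{|H_e|}-\sum_{v\text{ light}}\frac1{|H_v|},
\qquad
\kappa(\Gamma)=7Nc(\Gamma)-b(\Gamma)+1 .
\]
The sums run over representatives of the orbits of unoriented edges and of light vertices. The integer $\kappa(\Gamma)$ is the \emph{complexity} of $\Gamma$.
\end{definition}

The group $U(\Gamma)$ is finitely generated, because it acts cocompactly on a connected graph with finitely generated vertex stabilizers. If $v$ is light then
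\begin{equation}\label{eq: degree}
\frac{\deg v}{|H_v|}=\sum_e\frac1{|H_e|},
\end{equation}
where $e$ runs over representatives of the orbits of oriented edges with origin in $Hv$.

\begin{example}\label{ex: cayley}
Given $s_1,\dots,s_r\in H$, take the vertex set $H$ with $o=1$, and an edge from $h$ to $hs_j$ for every $h$ and $j$. This $H$-graph has $U(\Gamma)=\langle s_1,\dots,s_r\rangle$ and complexity $7Nr$.
\end{example}

\begin{definition}\label{def: moves}
We use three moves on an $H$-graph $\Gamma$.
\begin{enumerate}
\item \emph{Collapsing} an edge $e$: each component of the subgraph formed by the orbit $He$ is crushed to a vertex.
\item \emph{Pinching} oriented edges $e,e'$ with a common origin $v$. Let $C\le H_v$ be generated by all elements taking one of $e,e'$ to one of $e,e'$, and let $\omega=Ce\cup Ce'$. Then $C$ is the stabilizer of $\omega$, and distinct translates of $\omega$ are disjoint. The move is defined when $C$ is finite. For each translate $h\omega$, add a new vertex, join it to $hv$ by a new edge, and move the origins of the edges in $h\omega$ to the new vertex. For $e=e'$ this subdivides $e$.
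\item \emph{Enlarging} the stabilizer of a heavy vertex $v$ to a finitely generated group $P$, where $H_v\le P\le H$: identify $hv$ with $hpv$ for all $h\in H$ and $p\in P$.
\end{enumerate}
\end{definition}

Collapsing and pinching preserve $U(\Gamma)$ and take forests to forests. Enlarging can only increase $U(\Gamma)$, and it changes neither $c$ nor $b$. Pinching adds one orbit of edges and one orbit of light vertices, both with stabilizer $C$. So it preserves the complexity, the heavy vertices and their stabilizers.

Suppose that we collapse an edge $e$ with endpoints $v,w$, and let $v'$ be its image. Then
\begin{equation}\label{eq: new group}
H_{v'}=\langle H_v,H_w\rangle\ \text{ if } w\notin Hv,
\qquad
H_{v'}=\langle H_v,h\rangle\ \text{ if } w=hv .
\end{equation}
Call the collapse \emph{neutral} if it preserves the complexity.

\begin{lemma}\label{lem: collapse}
A collapse does not increase the complexity. If it is neutral, then either $v,w,v'$ are all light, or exactly one endpoint, say $v$, is heavy and $H_{v'}=H_v$. In particular, a neutral collapse preserves the heavy vertices and their stabilizers.
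\end{lemma}

\begin{proof}
If $v$ and $w$ are heavy, then $c$ drops by $1/|H_e|\ge1/N$ and $b$ drops by at most one. So $\kappa$ drops.

If $v$ is heavy and $w$ is light, then $b$ is unchanged and $c$ drops by $1/|H_e|-1/|H_w|\ge0$. Equality means that $H_w=H_e\le H_v$, and then $H_{v'}=H_v$.

If both are light, then the component $\Delta$ which is crushed to $v'$ is locally finite. If $\Delta$ is finite, then $v'$ is light, $b$ is unchanged, and $c$ drops by $(|E\Delta|-|V\Delta|+1)/|H_{v'}|\ge0$. If $\Delta$ is infinite then it has no leaf, since a connected edge-transitive graph with a leaf is a star. Applying \eqref{eq: degree} to the subgraph $He$, we see that $1/|H_e|$ is at least the sum of $1/|H_x|$ over its vertex orbits. So $c$ does not increase. Since $v'$ is heavy, $b$ increases, and $\kappa$ drops.
\end{proof}

A light vertex $w$ is \emph{removable} if it has degree one, or if it has degree two and the two oriented edges leaving it lie in different orbits. Every edge at $w$ then has stabilizer $H_w$. No neighbour of $w$ lies in $Hw$. Indeed, an edge from $w$ to $hw$ yields a second oriented edge from $w$ to $h\ii w$, and the whole component of $w$ would lie in $Hw$. So collapsing an edge at $w$ merely absorbs $w$ into a neighbour, whose stabilizer does not change. We call this \emph{removing} $w$. It preserves $c$ and $b$, and lowers the number of orbits of edges.

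\begin{lemma}\label{lem: bounds}
Every $H$-graph satisfies $\kappa\ge0$ and $b\le6\kappa+1$. If it has no removable vertex, then it has at most $6\kappa$ orbits of edges.
\end{lemma}

\begin{proof}
We may assume that no vertex is removable. Then no edge joins two light vertices of degree two, since otherwise its component would consist of translates of these vertices. By \eqref{eq: degree},
\[
c=\sum_e\frac1{|H_e|}\Big(1-\sum_{v\text{ a light end of }e}\frac1{\deg v}\Big),
\]
and each bracket is at least $1-\frac12-\frac13=\frac16$. So there are at most $6Nc$ orbits of edges. The quotient graph is connected, hence $b\le6Nc+1$ and $\kappa\ge Nc\ge0$. All the claims follow.
\end{proof}

The next lemma is the usual folding sequence \cite{stallings,BF}, expressed through our moves.

\begin{lemma}\label{lem: fold to tree}
Let $\Gamma$ be an $H$-graph, and let $U=U(\Gamma)$ act on a tree $T$ with finite edge stabilizers. Suppose that every vertex stabilizer of $\Gamma^o$ fixes a vertex of $T$. Then finitely many pinches and collapses turn $\Gamma$ into a forest whose base component is $U$-equivariantly isomorphic to a subtree of $T$.
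\end{lemma}

\begin{proof}
Choose a $U$-equivariant map $f\colon\Gamma^o\to T$ taking vertices to vertices and edges to geodesics. After subdividing, and collapsing the edges whose image is a point, $f$ takes edges to edges. If it is locally injective then it is injective, and we are done.

Otherwise $f(e)=f(e')$ for distinct oriented edges $e,e'$ with a common origin. The group $C$ of Definition \ref{def: moves} fixes $f(e)$, so it is finite. No edge has both of its orientations in $H\omega$, because there are no inversions in $T$. Pinch $e$ and $e'$, send the new vertex to the terminus of $f(e)$, and collapse the edges of $\omega$, which now map to a point. This lowers $\sum_e1/|H_e|$ by $(|\omega|-1)/|C|\ge1/N$, so the process ends.
\end{proof}

For torsion-free groups the following bound is a consequence of Grushko's theorem. For related bounds with torsion, see \cite{linnell,weidmann}.

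\begin{corollary}\label{cor: factors}
A quasiconvex subgroup $V\le G$ of rank at most $r$ has at most $14N^2r$ conjugacy classes of one-ended factors, and each factor has rank at most $14N^2r$.
\end{corollary}

\begin{proof}
Take $H=V$, and apply Lemma \ref{lem: fold to tree} to $T_V$ and the graph of Example \ref{ex: cayley} for $r$ generators of $V$. Consider the sum of the ranks of $H_v$ over the orbits of heavy vertices. It starts at $0$ and changes only at collapses which are not neutral. There are at most $7Nr$ of these, since $\kappa\ge0$. By \eqref{eq: new group} each raises the sum by at most $2N$, so the final sum is at most $14N^2r$. The final graph is an invariant subtree of $T_V$. As edge stabilizers are finite, it contains every vertex with infinite stabilizer.
\end{proof}

\section{Minimal carriers}\label{sec: carriers}

Let $H\le G$ be the union of a chain $H_1\le H_2\le\dots$. We now position $H$-graphs inside $G$.

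\begin{definition}
A \emph{carrier} is an $H$-graph $\Gamma$ together with an $H_v$-orbit $Z_v\subseteq G$ for each vertex $v$, such that $Z_{hv}=hZ_v$ for $h\in H$, $Z_o=H_o$, and $\diam Z_v\le D$ for light $v$.

The \emph{type} of $v$ is the subgroup $K_v=g\ii H_vg$, where $g\in Z_v$. It depends only on the orbit of $v$, and $Z_v=gK_v$. The \emph{length} of an edge $e$ with endpoints $v,w$ and the \emph{size} of $\Gamma$ are
\[
\ell(e)=d(Z_v,Z_w)+D,\qquad \sigma(\Gamma)=\sum_e\frac{\ell(e)}{|H_e|}\in\tfrac1N\bbZ ,
\]
where the sum is over the orbits of unoriented edges.
\end{definition}

Removing a vertex $w$, while keeping the sets of the other vertices, does not increase the size. Indeed, if $w$ has two edges $e,e'$, then they have the same stabilizer, and they are replaced by one edge of length at most $\ell(e)+\ell(e')$ because $\diam Z_w\le D$.

\begin{definition}
An \emph{approximation} is a sequence of carriers $(\Gamma_i)_{i\in I}$, indexed by an infinite set $I\subseteq\bbN$, such that $H_i\le U(\Gamma_i)$, the complexities are bounded, and only finitely many types occur in the whole sequence.
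\end{definition}

The rest of this section proves the next proposition.

\begin{proposition}\label{prop: main}
The union $H$ is quasiconvex in each of the following cases:
\begin{enumerate}
\item[(a)] there is an approximation, and $H$ has the envelope property;
\item[(b)] there is an approximation in which each $\Gamma_i$ is a forest and each $U(\Gamma_i)$ is quasiconvex.
\end{enumerate}
\end{proposition}

In case (a) call every carrier \emph{admissible}. In case (b) call $\Gamma$ \emph{admissible} if it is a forest and $U(\Gamma)$ is quasiconvex. In both cases collapsing and pinching preserve admissibility. Let $\kappa_0$ be the least integer for which there is an approximation by admissible carriers, all of complexity $\kappa_0$. It exists by Lemma \ref{lem: bounds}.

\begin{lemma}\label{lem: qc types}
There is an admissible approximation of complexity $\kappa_0$ all of whose types are quasiconvex.
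\end{lemma}

\begin{proof}
In case (b) all types are quasiconvex by Fact \ref{fact: splittings}(1). In case (a), start with any approximation of complexity $\kappa_0$. By Lemma \ref{lem: bounds} we may pass to a subsequence along which the number of heavy orbits and their types are constant. Treat these orbits one at a time. Let $v_i\in\Gamma_i$ represent one of them, with $Z_{v_i}=g_iK$; for the base orbit take $v_i=o$ and $g_i=1$. The envelope property gives a quasiconvex $Q\ge K$ with $g_iQg_i\ii\le H$ along a subsequence. Enlarge the stabilizer of $v_i$ to $g_iQg_i\ii$, and assign the set $g_iQ$ to the new vertex. This preserves the complexity. The types of light vertices are finite, hence already quasiconvex.
\end{proof}

\begin{setup}\label{setup}
Let $\calK$ consist of the types of the approximation in Lemma \ref{lem: qc types}, together with all subgroups of $G$ of diameter at most $D$. This is a finite set of quasiconvex subgroups. Let $\lambda$ be a common quasiconvexity constant, and let $\mu,\nu$ be as in Fact \ref{fact: projections} and Lemma \ref{lem: bridges}.

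An \emph{$i$-candidate} is an admissible carrier $\Gamma$ of complexity $\kappa_0$, with types in $\calK$ and with $H_i\le U(\Gamma)$. Candidates exist for infinitely many $i$. For these $i$ let $m_i$ be the least size of an $i$-candidate. A sequence of $i$-candidates $\Gamma_i$, defined for infinitely many $i$, is \emph{efficient} if $\sigma(\Gamma_i)-m_i$ is bounded and the number of orbits of edges is constant.

Efficient sequences exist: take candidates of size $m_i$, remove vertices for as long as possible, apply Lemma \ref{lem: bounds} and pass to a subsequence. We fix an efficient sequence $(\Gamma_i)$ with the least possible number of orbits of edges.
\end{setup}

Let $L_i$ be the minimum of $d(Z_v,Z_w)$ over the edges of $\Gamma_i$, where $v,w$ are the endpoints of the edge. If there are no edges, put $L_i=\infty$.

\begin{lemma}\label{lem: long}
In Setup \ref{setup}, $L_i\to\infty$.
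\end{lemma}

\begin{proof}
Otherwise, along a subsequence, $\Gamma_i$ has an edge $e$ of bounded length. Name its endpoints $v,w$ so that $v$ is heavy if one of them is. If one of them lies in $Ho$, arrange by a translation that $v=o$. Choose $g\in Z_v$ and $ga\in Z_w$ with $d(1,a)$ bounded. If $w\in Hv$, then $ga=hg$ for some $h\in H$ with $hv=w$.

Collapse $e$ to a vertex $v'$. By \eqref{eq: new group}, the group $g\ii H_{v'}g$ is either $\langle K_v,aK_wa\ii\rangle$ or $\langle K_v,a\rangle$. So it belongs to a finite list of subgroups which does not depend on $i$. If $v'$ is heavy, put $Z_{v'}=H_{v'}g$. If $v'$ is light, then $H_{v'}g$ has bounded diameter, and Fact \ref{fact: centre} provides an orbit $Z_{v'}$ of diameter at most $D$ at bounded distance from $g$.

The resulting carriers $\Gamma_i'$ form an admissible approximation. By the minimality of $\kappa_0$, the collapse is neutral for all large $i$. By Lemma \ref{lem: collapse}, $w$ is then light, and either $v,v'$ are light as well or $Z_{v'}=Z_v$. In both cases $\Gamma_i'$ is an $i$-candidate, and $Z_v\cup Z_w$ lies in a bounded neighbourhood of $Z_{v'}$. Hence the length of each remaining edge has grown by at most a constant. So $(\Gamma_i')$ is efficient and has fewer orbits of edges, a contradiction.
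\end{proof}

A \emph{bridge for} an oriented edge from $v$ to $w$ means a bridge from $Z_v$ to $Z_w$.

\begin{lemma}\label{lem: turns}
In Setup \ref{setup} there is $R$ such that the following holds for all large $i$. Let $e,e'$ be distinct oriented edges of $\Gamma_i$ with origin $v$ and termini $w,w'$, and let $\gamma'$ be a bridge for $e'$. Then $(y|y')_{\gamma'(0)}<R$ for all $y\in Z_w$ and $y'\in Z_{w'}$.
\end{lemma}

\begin{proof}
Let $M$ be an upper bound for $\sigma(\Gamma_i)-m_i$, and let $\beta$ be the number of elements in a ball of radius $\mu$ in $G$. Put $\theta=3\beta\nu+2\nu+D$ and fix an integer
\[
R>3\theta+D+NM .
\]
Take $i$ so large that $L_i\ge2R$, and suppose that the conclusion fails for $e,e',\gamma'$. We show that pinching $e$ and $e'$ gives a candidate of size less than $m_i$.

Let $\gamma$ be a bridge for $e$, and put $p=\gamma(0)$, $x=\gamma(R)$ and $x'=\gamma'(R)$. By Lemma \ref{lem: bridges} we have $d(x,x')\le\nu$, and any two bridges for the same oriented edge are $\nu$-close at time $R$. Let $C$ and $\omega$ be as in Definition \ref{def: moves}.

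\textbf{Step 1. The group $C$ is finite.} Each of its defining generators takes one of $\gamma,\gamma'$ to a bridge for $e$ or $e'$, so it moves $x$ by at most $3\nu$. If $h$ is a product of at most $\beta$ generators, then $d(x,hx)\le3\beta\nu<2R$. The points $p,hp$ are nearest points in $Z_v$ to $x,hx$, at distance $R$ from them. So $d(p,hp)<\mu$ by Fact \ref{fact: projections}(2). Thus the ball of radius $\beta$ in $C$ has at most $\beta$ elements, which forces it to be all of $C$. Hence $C$ is finite and $\diam(Cx)\le3\beta\nu$.

\textbf{Step 2. Pinching lowers the size.} By Fact \ref{fact: centre} there is $q$ with $\diam(Cq)\le D$ and $d(x,q)\le3\beta\nu+D$. Pinch $e$ and $e'$, and assign the set $Cq$ to the new vertex. The result $\Gamma'$ is an $i$-candidate.

The new edge has length at most $R+\theta+D$. Every bridge in $\Gamma_i$ for an edge of $\omega$ is $\theta$-close to $Cq$ at time $R$. As $L_i\ge2R$, an old edge becomes shorter by at least $R-\theta$ for each of its two orientations that lies in $H\omega$. The sum of $1/|H_f|$ over the orbits of oriented edges $f\in H\omega$ equals $|\omega|/|C|$, and $|\omega|\ge2$. Therefore
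\[
\sigma(\Gamma_i)-\sigma(\Gamma')\ge\frac{2(R-\theta)-(R+\theta+D)}{|C|}\ge\frac{R-3\theta-D}{N}>M .
\]
So $\sigma(\Gamma')<m_i$, which is impossible.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: main}]
The stabilizer of $o$ is equal to its type. After passing to a subsequence it is therefore the same group $B\in\calK$ in every $\Gamma_i$. We claim that $H=B$.

Suppose that $h\in H\setminus B$. For large $i$ we have $h\in U(\Gamma_i)$, so $\Gamma_i$ contains a reduced edge path $e_1\cdots e_n$ from $o$ to $ho$, with $n\ge1$. Put $x_0=1\in Z_o$ and $x_n=h\in Z_{ho}$. For $0<j<n$ let $x_j$ be the initial point of a bridge for $e_{j+1}$. Then $d(x_j,x_{j+1})\ge L_i$, and $(x_{j-1}|x_{j+1})_{x_j}<R$ by Lemma \ref{lem: turns}. For large $i$, Fact \ref{fact: broken} gives
\[
d(1,h)\ge nL_i-2(n-1)(R+\delta)\ge L_i .
\]
This contradicts Lemma \ref{lem: long}.
\end{proof}

\section{Ascending chains}\label{sec: chains}

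\begin{proof}[Proof of Theorem \ref{thm: criterion}]
Let $H=\bigcup H_i$, with each $H_i$ generated by $r$ elements. The graphs of Example \ref{ex: cayley} for these generating sets, with $Z_h=\{h\}$, form an approximation. If $H$ has the envelope property, then it is quasiconvex by Proposition \ref{prop: main}(a).

Conversely, let $H$ be quasiconvex and $g_iKg_i\ii\le H$. If $K$ is finite, take $Q=K$. Otherwise, since $H$ has finite height, infinitely many $g_i$ lie in a single coset $Hg$, and we take $Q=g\ii Hg$.
\end{proof}

\begin{lemma}\label{lem: two cases}
Let $H_1\le H_2\le\dots$ be quasiconvex subgroups of bounded rank. If all of them are locally quasiconvex, or all of them have height at most $k$, then the chain stabilizes.
\end{lemma}

\begin{proof}
By Theorem \ref{thm: criterion} it suffices to check the envelope property for the union $H$. Let $K$ be finitely generated, with $g_iKg_i\ii\le H$. Any finitely many of these conjugates lie in a common $H_m$. In the locally quasiconvex case, and also if $K$ is finite, take $Q=K$.

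In the remaining case, among any $k+1$ of the $g_i$ two lie in the same right coset of some $H_m$, and hence of $H$. So infinitely many $g_i$ lie in a single coset $Hg$. Choose $m$ with $gKg\ii\le H_m$, and take $Q=g\ii H_mg$.
\end{proof}

Each one-ended factor $A_i$ of $H_i$ lies in a unique one-ended factor $A_j$ of $H_j$ for every $j\ge i$. We call $A_i\le A_{i+1}\le\dots$ a \emph{chain of factors}.

\begin{proposition}\label{prop: reduction}
Let $H_1\le H_2\le\dots$ be quasiconvex subgroups of rank at most $r$. If every chain of factors stabilizes, then so does the chain $H_i$.
\end{proposition}

\begin{proof}
Let $H$ be the union, and let $\calA$ be the set of subgroups which are one-ended factors of $H_j$ for all large $j$. Its members are quasiconvex, and it is invariant under conjugation by $H$. By hypothesis, every one-ended factor of every $H_j$ lies in a member of $\calA$. Any finitely many members are factors of a common $H_j$, so $\calA$ consists of finitely many $H$-conjugacy classes by Corollary \ref{cor: factors}.

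Call an $H$-graph \emph{full} if all its infinite vertex stabilizers belong to $\calA$. Fix $i$, and choose a full $H$-graph $\Gamma$ with $H_i\le U(\Gamma)$ whose complexity is least. By Example \ref{ex: cayley} it exists, and $\kappa(\Gamma)\le7Nr$.

The finitely generated group $U=U(\Gamma)$ lies in some $H_m$. The vertex stabilizers of $\Gamma^o$ are finite or one-ended, so each fixes a vertex of $T_{H_m}$. Lemma \ref{lem: fold to tree} turns $\Gamma$ into a forest $\Gamma'$ whose base component is a subtree of $T_{H_m}$. Every infinite vertex stabilizer of $\Gamma'$ is therefore contained in a member of $\calA$. Enlarging these stabilizers gives a full $H$-graph $\Gamma''$ with $H_i\le U(\Gamma'')$. Hence
\[
\kappa(\Gamma)\le\kappa(\Gamma'')=\kappa(\Gamma')\le\kappa(\Gamma).
\]
So all the collapses leading from $\Gamma$ to $\Gamma'$ were neutral. By Lemma \ref{lem: collapse}, $\Gamma'$ is itself full. By Fact \ref{fact: splittings}(2), $U$ is quasiconvex.

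Attach a free orbit of leaves to $\Gamma'$, one leaf at $ho$ for each $h\in H$, and take the leaf corresponding to $1$ as the new base vertex. This gives a full forest $\Gamma_i$ with $U(\Gamma_i)=U$ and complexity at most $7N(r+1)$. We make it a carrier by choosing a set for one vertex in each orbit. For the base vertex take $\{1\}$, and for light vertices use Fact \ref{fact: centre}. For any other vertex $v$, write $H_v=hAh\ii$ with $h\in H$ and $A$ in a fixed finite set of representatives of $\calA$, and take $Z_v=hA$. Only finitely many types occur as $i$ varies. By Proposition \ref{prop: main}(b), $H$ is quasiconvex, so the chain stabilizes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
The members of a chain of factors are quasiconvex, and they have bounded rank by Corollary \ref{cor: factors}. Either infinitely many of them are locally quasiconvex, or infinitely many have height at most $k$. By Lemma \ref{lem: two cases} this subchain stabilizes, and with it the whole chain of factors. Now apply Proposition \ref{prop: reduction}.
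\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: cases}]
Cases (1) and (2) are Lemma \ref{lem: two cases}.

In case (3) the one-ended factors of the $H_i$ are finitely presented and fall into finitely many isomorphism classes. By Delzant \cite{delzant95}, a hyperbolic group has only finitely many conjugacy classes of subgroups isomorphic to a given finitely presented one-ended group. So the factors have bounded height, and Theorem \ref{thm: main} applies.

For (4), a torsion-free hyperbolic group has only finitely many conjugacy classes of non-free $2$-generated subgroups \cite{delzant91}. So infinitely many of the $H_i$ are isomorphic, and (3) applies to them.
\end{proof}

\section{A chain that does not stabilize}\label{sec: example}

In this section we prove Theorem \ref{thm: example}. The earlier notation is no longer in force.

Let $S=\{t,s,u,z_0,z_1,z_2,a_0,a_1,a_2\}$, with indices in $\bbZ/3$. Let $\alpha$ be the permutation of $S$ which fixes $t,s,u$ and adds one to every index. Define words $c_\rho,x_\rho,y_\rho$ for $1\le\rho\le8$ as follows.
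\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
\rho & c_\rho & x_\rho & y_\rho\\ \hline
1,\,2,\,3 & a_0,\quad z_0s\ii,\quad s^2 & z_0z_1\ii z_0z_1\ii & z_0z_1\ii z_0z_2\ii\\
4,\,5,\,6 & t^2a_0t^{-2},\quad tst\ii s\ii,\quad t^2st^{-2}s\ii & a_0^4 & a_0^3a_1\\
7 & t^2ut\ii u\ii & sa_0s\ii a_0 & sa_0s\ii a_1\\
8 & suz_0\ii u\ii & z_0a_0z_0\ii a_0 & z_0a_0z_0\ii a_1
\end{array}
\]
The words $x_\rho$ and $y_\rho$ have length four and differ only in their last letter. Put
\[
W_\rho=\prod_{j=1000\rho+1}^{1000\rho+1000}x_\rho^{\,j}\,y_\rho,
\qquad
G=\big\langle\, S\ \big|\ \alpha^k(c_\rho W_\rho),\ 1\le\rho\le8,\ k\in\bbZ/3\,\big\rangle .
\]
By a \emph{relator} we mean a cyclic permutation of one of these $24$ words or of its inverse. Inspection of the table shows that the relators are cyclically reduced.

\begin{lemma}\label{lem: small cancellation}
This presentation satisfies $C'(1/12)$, and no relator is a proper power.
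\end{lemma}

\begin{proof}
It suffices to show that a subword of a relator $R$, of length at least $|R|/12$, occurs in only one position among the cyclic words $\alpha^k(c_\rho W_\rho)^{\pm1}$.

Call the last letter of each block $x_\rho^{\,j}y_\rho$ a \emph{marker}, and likewise the corresponding letters of $\alpha^k(W_\rho)^{\pm1}$. Consider a subword of some $\alpha^k(W_\rho)^{\pm1}$. A letter at least four places from its ends is a marker if and only if it differs both from the letter four places before it and from the letter four places after it. So these markers can be recognized from the subword alone. The gaps between three consecutive markers are $4(j+1)$ and $4(j+2)$ for some $j$, in this order or in the reverse order according to the exponent $\pm1$. The gaps therefore determine $\rho$, the exponent and the position, and the marker letter determines $k$.

Each block of $R$ is shorter than $|R|/500$, and $|c_\rho|\le6$. So a subword of $R$ of length at least $|R|/12$ contains a subword $w$ of the relevant $\alpha^k(W_\rho)^{\pm1}$ with at least $20$ markers. Take any occurrence of $w$ in a relator, and delete the letters which lie in the part $\alpha^{k'}(c_{\rho'})^{\pm1}$ of that relator. At most two pieces remain, and one of them contains at least five markers of $w$. By the previous paragraph this piece determines the occurrence.
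\end{proof}

It follows that $G$ is hyperbolic and torsion-free \cite[Chapter V]{LS}. By Greendlinger's lemma \cite[Theorem V.4.4]{LS}, a nonempty freely reduced word which is trivial in $G$ contains more than three quarters of a relator. A word is \emph{Dehn-reduced} if it is freely reduced and does not contain more than half of any relator. Geodesic words are Dehn-reduced.

\begin{definition}
For $n\ge0$ let $Y_n$ be the following $S$-labelled graph. Its vertices are the pairs $(j,i)$ with $0\le j\le n$ and $i\in\bbZ/2^{j+1}$; those with a given $j$ form \emph{row} $j$. Its edges, for all $k\in\bbZ/3$, are
\begin{align*}
t&\colon(j,i)\to(j,i+1), & s&\colon(j,i)\to(j,i+2^j),\\
z_k&\colon(j,0)\to(j,2^j), & a_k&\colon(j,2i)\to(j,2i),\\
u&\colon(j,2i)\to(j-1,i)\quad\text{for }j\ge1 .
\end{align*}
Let $H_n\le G$ consist of the elements represented by closed paths at $(0,0)$.
\end{definition}

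The graph $Y_n$ is finite and connected. It is folded: a word labels at most one path from a given vertex. Since $Y_n\subseteq Y_{n+1}$, we have $H_n\le H_{n+1}$.

\begin{lemma}\label{lem: closed}
If a path in $Y_n$ reads a prefix of a relator $R$ of length at least $|R|/4$, then it extends to a closed path reading $R$.
\end{lemma}

\begin{proof}
We claim that if $x_\rho$ can be read from a vertex $v=(j,i)$, then $x_\rho$, $y_\rho$ and $c_\rho$ all label closed paths at $v$. For $x_\rho$ and $y_\rho$ this holds because the $z_k$-edges come in parallel triples and the $a_k$-edges come in triples of loops. For $c_\rho$ there are four cases.
\begin{itemize}
\item $\rho=1,2,3$. Here $i=0$. So $v$ has an $a_0$-loop, both $z_0$ and $s$ lead to $(j,2^j)$, and $s^2$ leads back to $v$.
\item $\rho=4,5,6$. Here $i$ is even. So $i+2$ is even, and $s$ and $t$ commute on the row.
\item $\rho=7$. Here $i$ and $i+2^j$ are even, so $j\ge1$. Both $t^2u$ and $ut$ lead to $(j-1,i/2+1)$.
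\item $\rho=8$. Here $i=0$ and $2^j$ is even, so $j\ge1$. Both $su$ and $uz_0$ lead to $(j-1,2^{j-1})$.
\end{itemize}
Relabelling by $\alpha$ preserves $Y_n$, so the claim also holds for the images of these words under $\alpha^k$.

The given prefix contains one of the factors $\alpha^k(x_\rho)^{\pm1}$ from which $R$ is built. By the claim there is a closed path reading $R$ which agrees with the given path along this factor. Since $Y_n$ is folded, it extends the given path.
\end{proof}

\begin{lemma}\label{lem: convex}
Let $w$ be a Dehn-reduced word which is equal in $G$ to the label of a path from $v$ to $v'$ in $Y_n$. Then $w$ itself labels a path from $v$ to $v'$.
\end{lemma}

\begin{proof}
We use induction on $|w|$. Let $w'$ be a shortest word which equals $w$ in $G$ and labels a path from $v$ to $v'$. It is Dehn-reduced, by Lemma \ref{lem: closed} and because $Y_n$ is folded. If $w$ is empty, then so is $w'$ by Greendlinger's lemma, and $v=v'$.

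Otherwise it suffices to find an edge ending at $v'$ which reads the last letter of $w$, since the induction hypothesis then applies to the rest of $w$. Such an edge exists if $w$ and $w'$ end in the same letter. If they do not, then $w(w')\ii$ is nonempty, freely reduced and trivial in $G$, so it contains more than three quarters of a relator. At most half of the relator lies in each of $w$ and $(w')\ii$. Hence this subword includes the last letter of $w$, followed by a prefix of $(w')\ii$ longer than a quarter of the relator. That prefix can be read from $v'$. By Lemma \ref{lem: closed} it extends to a closed path, whose last edge is the one we need.
\end{proof}

\begin{lemma}\label{lem: forcing}
Let $G$ act on a set $\Omega$ from the right, and let $p\in\Omega$ satisfy $pt^{2^n}=pz_k$ for all $k\in\bbZ/3$. Then there is a label-preserving map from $Y_n$ to the Schreier graph of $\Omega$ which takes $(n,i)$ to $pt^i$.
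\end{lemma}

\begin{proof}
The relations of $G$ say that a point fixed by $\alpha^k(x_\rho)$ and $\alpha^k(y_\rho)$ is fixed by $\alpha^k(c_\rho)$. We refer to this as rule $\rho$.

All the elements $z_kz_l\ii$ fix $p$. Rules 1--3 give
\[
pa_k=p,\qquad ps=pz_k=pt^{2^n},\qquad ps^2=p .
\]
By rule 4 and induction, all the $a_k$ fix $pt^{2i}$ for every $i\ge0$. Rules 5 and 6 at these points give
\[
pt^is=pst^i=pt^{i+2^n}\qquad(i\ge0).
\]
In particular $pt^{2^{n+1}}=pt^{2^n}s=ps^2=p$. So $(n,i)\mapsto pt^i$ is well defined and respects all the edges within row $n$. This proves the lemma for $n=0$.

Let $n\ge1$. Then $2^n$ is even, so all the $a_k$ fix both $pt^{2i}$ and $pt^{2i}s$. Rule 7 gives $pt^{2i+2}u=pt^{2i}ut$, and hence
\begin{equation}\label{eq: halving}
pt^{2i}u=put^i\qquad(i\ge0).
\end{equation}
Since $pz_k=ps$, rule 8 applies at $p$, and
\[
(pu)z_k=psu=pt^{2^n}u=(pu)t^{2^{n-1}} .
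\]
By induction on $n$ there is a label-preserving map on $Y_{n-1}$ taking $(n-1,i)$ to $put^i$. By \eqref{eq: halving}, the two maps together also respect the $u$-edges from row $n$ to row $n-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: example}]
By Lemma \ref{lem: convex}, every geodesic word representing an element of $H_n$ labels a closed path at $(0,0)$ in $Y_n$. Each of its prefixes is therefore within distance $\diam Y_n$ of $H_n$. So $H_n$ is quasiconvex.

The word $u^{-n-1}a_0u^{n+1}$ labels a closed path at $(0,0)$ in $Y_{n+1}$. It is Dehn-reduced, as it has only one letter other than $u^{\pm1}$. It cannot be read from $(0,0)$ in $Y_n$, so by Lemma \ref{lem: convex} it does not represent an element of $H_n$. Thus $H_n\ne H_{n+1}$.

Let $M_n=\langle t^{2^n}z_0\ii,\,t^{2^n}z_1\ii,\,t^{2^n}z_2\ii\rangle$. These three generators label closed paths at $(n,0)$ in $Y_n$. Conversely, Lemma \ref{lem: forcing} for $\Omega=M_n\backslash G$ and $p=M_n$ shows that every closed path at $(n,0)$ represents an element of $M_n$. The word $u^n$ labels a path from $(n,0)$ to $(0,0)$, so
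\[
H_n=u^{-n}\,\big\langle t^{2^n}z_0\ii,\ t^{2^n}z_1\ii,\ t^{2^n}z_2\ii\big\rangle\,u^n .
\]
This proves the first statement.

The permutation $\alpha$ preserves the set of relators, so it defines an action of $\bbZ/3$ on $G$. The group $G\rtimes\bbZ/3$ contains $G$ with index three and is therefore hyperbolic. As $\alpha$ permutes the three generators of $H_n$ cyclically, the subgroup $H_n\rtimes\bbZ/3$ is generated by the two elements $\alpha$ and $u^{-n}t^{2^n}z_0\ii u^n$. It is quasiconvex because it contains $H_n$ with finite index. Its intersection with $G$ is $H_n$, so these subgroups also form a strictly ascending chain.
\end{proof}

\begin{remark}
The growth of the height, which Corollary \ref{cor: cases}(2) demands, is visible in $Y_n$. By Lemma \ref{lem: convex} for the empty word, distinct vertices of $Y_n$ correspond to distinct cosets of $H_n$. The element $a_0$ has infinite order and fixes the $2^n$ even vertices of row $n$. So $H_n$ has height at least $2^n$.
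\end{remark}

\begin{thebibliography}{99}

\bibitem{AO}
G.~N. Arzhantseva and A.~Yu. Ol'shanskii.
\newblock The class of groups all of whose subgroups with lesser number of generators are free is generic.
\newblock {\em Math. Notes}, 59(4):350--355, 1996.

\bibitem{BHKLM}
E.~A. Bering~IV, J.~Heikamp, J.~Kohav, N.~Lazarovich and Z.~Munro.
\newblock Ascending chains in 3-manifold and (relatively) hyperbolic groups.
\newblock arXiv:2603.27447, 2026.

\bibitem{BF}
M.~Bestvina and M.~Feighn.
\newblock Bounding the complexity of simplicial group actions on trees.
\newblock {\em Invent. Math.}, 103:449--469, 1991.

\bibitem{BH}
M.~R. Bridson and A.~Haefliger.
\newblock {\em Metric Spaces of Non-Positive Curvature}.
\newblock Springer, 1999.

\bibitem{delzant91}
T.~Delzant.
\newblock Sous-groupes \`a deux g\'en\'erateurs des groupes hyperboliques.
\newblock In {\em Group Theory from a Geometrical Viewpoint}, pages 177--189. World Scientific, 1991.

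\bibitem{delzant95}
T.~Delzant.
\newblock L'image d'un groupe dans un groupe hyperbolique.
\newblock {\em Comment. Math. Helv.}, 70:267--284, 1995.

\bibitem{dunwoody}
M.~J. Dunwoody.
\newblock The accessibility of finitely presented groups.
\newblock {\em Invent. Math.}, 81:449--457, 1985.

\bibitem{GMRS}
R.~Gitik, M.~Mitra, E.~Rips and M.~Sageev.
\newblock Widths of subgroups.
\newblock {\em Trans. Amer. Math. Soc.}, 350:321--329, 1998.

\bibitem{higman}
G.~Higman.
\newblock A finitely related group with an isomorphic proper factor group.
\newblock {\em J. London Math. Soc.}, 26:59--61, 1951.

\bibitem{kapovich}
I.~Kapovich.
\newblock Ascending chain condition in generic groups.
\newblock arXiv:2306.06706, 2023.

\bibitem{KM}
I.~Kapovich and A.~Myasnikov.
\newblock Stallings foldings and subgroups of free groups.
\newblock {\em J. Algebra}, 248:608--668, 2002.

\bibitem{KW}
I.~Kapovich and R.~Weidmann.
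\newblock Freely indecomposable groups acting on hyperbolic spaces.
\newblock {\em Internat. J. Algebra Comput.}, 14(2):115--171, 2004.

\bibitem{KL}
J.~Kohav and N.~Lazarovich.
\newblock Ascending chains of free quasiconvex subgroups.
\newblock arXiv:2405.13534, 2024.

\bibitem{LM}
N.~Lazarovich and Z.~Munro.
\newblock On intersections of locally quasiconvex subgroups.
\newblock arXiv:2608.15747, 2026.

\bibitem{linnell}
P.~A. Linnell.
\newblock On accessibility of groups.
\newblock {\em J. Pure Appl. Algebra}, 30:39--46, 1983.

\bibitem{LS}
R.~C. Lyndon and P.~E. Schupp.
\newblock {\em Combinatorial Group Theory}.
\newblock Springer, 1977.

\bibitem{MW}
J.~P. McCammond and D.~T. Wise.
\newblock Coherence, local quasiconvexity, and the perimeter of 2-complexes.
\newblock {\em Geom. Funct. Anal.}, 15:859--927, 2005.

\bibitem{rips}
E.~Rips.
\newblock Subgroups of small cancellation groups.
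\newblock {\em Bull. London Math. Soc.}, 14(1):45--47, 1982.

\bibitem{shusterman}
M.~Shusterman.
\newblock Ascending chains of finitely generated subgroups.
\newblock {\em J. Algebra}, 471:240--250, 2017.

\bibitem{stallings}
J.~R. Stallings.
\newblock Topology of finite graphs.
\newblock {\em Invent. Math.}, 71(3):551--565, 1983.

\bibitem{takahasi}
M.~Takahasi.
\newblock Note on chain conditions in free groups.
\newblock {\em Osaka Math. J.}, 3(2):221--225, 1951.

\bibitem{weidmann}
R.~Weidmann.
\newblock On accessibility of finitely generated groups.
\newblock {\em Q. J. Math.}, 63:211--225, 2012.

\bibitem{WW}
R.~Weidmann and T.~Weller.
\newblock Foldings in relatively hyperbolic groups.
\newblock arXiv:2403.17686, 2024.

\end{thebibliography}
\end{document}
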